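\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title[Weak type range of multilinear rough singular integrals]
{Multilinear rough singular integral operators are of the weak type up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\ge2$, $n\ge1$ and $1<r\le\infty$, we find all exponents for which
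the $m$-linear homogeneous singular integrals with mean-zero
$\Omega\in L^r(\mathbb S^{mn-1})$ map
$L^{p_1}(\R^n)\times\cdots\times L^{p_m}(\R^n)$ to $L^{q,\infty}(\R^n)$,
$q<\infty$. For finite $r$, the weak estimate holds on the closure of the
strong type region. For bounded $\Omega$, it holds exactly when at most one
input exponent equals one, which answers a question of Honz\'ik in every
dimension. We also obtain the endpoint estimate for $\Omega\in L\log L$.
All the estimates hold for maximal truncations. The proof rests on an
orthogonality lemma for approximate eigenfunctions of the dilation group.
\end{abstract}
\maketitle

\section{Introduction}

A rough singular integral on $\R^n$ is the operator of convolution with
$\operatorname{p.v.}\Omega(y/|y|)|y|^{-n}$, where the angular function
$\Omega$ has mean zero and need not have any smoothness. For
$\Omega\in L\log L(\mathbb S^{n-1})$, such an operator is bounded on $L^p$,
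$1<p<\infty$, by the work of Calder\'on and Zygmund \cite{CZ}, and it is of
weak type $(1,1)$. The latter fact is due to Christ and Rubio de Francia
\cite{CR} in the plane (see also Hofmann \cite{Hof}) and to Seeger
\cite{See} in general. Lai \cite{Lai} extended it to maximal truncations.

We study the $m$-linear counterpart of these results, $m\ge2$. Given
$\Omega\in L^1(\mathbb S^{mn-1})$ of mean zero, write
$K(\vec y)=\Omega(\vec y/|\vec y|)|\vec y|^{-mn}$ and
\begin{align*}
\LL_\Omega(\vec f)(x)&=\operatorname{p.v.}\int_{(\R^n)^m}
K(\vec y)\prod_{j=1}^m f_j(x-y_j)\,d\vec y,\\
\LL^*_\Omega(\vec f)(x)&=\sup_{0<\varepsilon<R}
\Bigl|\int_{\varepsilon<|\vec y|<R}
K(\vec y)\prod_{j=1}^m f_j(x-y_j)\,d\vec y\Bigr|,
\end{align*}
where $\vec f=(f_1,\ldots,f_m)$. On Schwartz functions,
$|\LL_\Omega|\le\LL_\Omega^*$. The input exponents $p_j$ and the target
exponent $q$ are always related by $1/q=\sum_j1/p_j$.

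Regular angular functions were treated by Coifman and Meyer \cite{CM} and by
Grafakos and Torres \cite{GT}, and bounded ones, for $m=2$, by Grafakos, He
and Honz\'ik \cite{GHH}. If $\Omega\in L^r$ and $1<p_j<\infty$, then
$\LL_\Omega$ maps $L^{p_1}\times\cdots\times L^{p_m}$ to $L^q$ provided that
\begin{equation}\label{eq:open}
\sum_{j=1}^m\Bigl(\frac1{p_j}-\frac1{r'}\Bigr)_+<\frac1r .
\end{equation}
This was proved by Grafakos, He, Honz\'ik and Park \cite{GHHP} for $r\ge2$
and by Dosidis and Slav\'ikov\'a \cite{DS} for $r>1$, and the range cannot
be enlarged. Park \cite{Park} obtained the same bounds for $\LL^*_\Omega$.
For $1\le q<\infty$, Cen \cite{Cen} showed that $\Omega\in L\log L$ is
enough.

Less is known about weak estimates. Grafakos, He and Slav\'ikov\'a
\cite{GHS} gave bilinear counterexamples with unbounded $\Omega$.
Honz\'ik \cite{Hon} proved that the weak estimate can fail for bounded
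$\Omega$ as soon as two input exponents equal one, and he asked what happens
when only one does. For $n=1$, Cen \cite[Theorem~1.8]{Cen} proved that the
estimate is then true for bounded $\Omega$, and also for $\Omega\in L\log L$
if the other inputs are in $L^\infty$. The case $n\ge2$ is left open there.
We know of no earlier weak estimate for general $\Omega\in L^r$ on the
boundary of the region \eqref{eq:open}.

In this note we determine the weak type range in all these situations.

\begin{theorem}\label{thm:main}
Let $m\ge2$, $n\ge1$ and $1\le p_j\le\infty$, with $1/q=\sum_j1/p_j>0$.
Consider the following spaces $X$ on $\mathbb S^{mn-1}$, each paired with a
condition on the exponents:
\begin{enumerate}
\item[(a)] $X=L^r$, $1<r<\infty$, with the condition
\begin{equation}\label{eq:closed}
\sum_{j=1}^m\Bigl(\frac1{p_j}-\frac1{r'}\Bigr)_+\le\frac1r;
\end{equation}
\item[(b)] $X=L^\infty$, with the condition that at most one $p_j$ equals one;
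\item[(c)] $X=L\log L$, with the condition $q\ge1$.
\end{enumerate}
If the condition holds, then for every mean-zero $\Omega\in X$,
\begin{equation}\label{eq:weak}
\|\LL^*_\Omega(\vec f)\|_{L^{q,\infty}(\R^n)}
\le C\norm{\Omega}_X\prod_{j=1}^m\norm{f_j}_{L^{p_j}(\R^n)}.
\end{equation}
If it does not hold, then there is a mean-zero $\Omega\in X$ for which
$\LL_\Omega$ is not bounded from $L^{p_1}\times\cdots\times L^{p_m}$ to
$L^{q,\infty}$.
\end{theorem}

The positive assertions are the new ones. The negative half of (b) is the
main theorem of \cite{Hon}, which we quote. The other negative assertions
come from a familiar example. For $m=2$, part (a) covers the whole critical
line $1/q+1/r=2$, including the corners $L^1\times L^{r'}$ and
$L^{r'}\times L^1$. Thus, within the $L^r$ scale, the failure of weak type
at a boundary point found in \cite{Hon} occurs only for $r=\infty$.

We derive (a) and (b) from a sparse bound. Write
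$\av{f}_{p,Q}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$. A family $\mathcal S$ of dyadic
cubes is \emph{sparse} if there are disjoint sets $E_Q\subset Q$,
$Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$.

\begin{theorem}\label{thm:sparse}
Let $1<r<\infty$, let $\Omega\in L^r(\mathbb S^{mn-1})$ have mean zero, and
let $l\in\{0,1,\ldots,m\}$. Put $\rho_l=1$ and $\rho_j=r'$ for $j\ne l$.
For bounded compactly supported $f_0,\ldots,f_m$,
\[
\int_{\R^n}\LL^*_\Omega(\vec f)\,|f_0|
\le C\norm{\Omega}_r\sup_{\mathcal S\ \mathrm{sparse}}\
\sum_{Q\in\mathcal S}|Q|\prod_{j=0}^m\av{f_j}_{\rho_j,3Q}.
\]
\end{theorem}

We use two known strong type estimates. The first is needed only for
$p_1=\cdots=p_m=r'$. The second, from a recent preprint, is needed only for
part (c) of Theorem~\ref{thm:main}.

\begin{quoted}[Park {\cite[Theorem~1]{Park}}]\label{thm:park}
Let $1<r<\infty$ and $1<p_j<\infty$ satisfy \eqref{eq:open}. For mean-zero
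$\Omega$, we have
$\|\LL_\Omega^*(\vec f)\|_q\le C\norm\Omega_r\prod_j\norm{f_j}_{p_j}$.
\end{quoted}

\begin{quoted}[Cen {\cite[Theorem~1.1]{Cen}}]\label{thm:cen}
Let $1<p_j\le\infty$ and $1\le q<\infty$. For mean-zero $\Omega$, we have
$\|\LL_\Omega^*(\vec f)\|_q\le C\norm\Omega_{L\log L}\prod_j\norm{f_j}_{p_j}$.
\end{quoted}

Theorem~\ref{thm:park} is stated in \cite{Park} for Schwartz functions and
one-sided truncations. A two-sided truncation is a difference of two of
these, and mollification and Fatou's lemma extend the estimate to bounded
compactly supported inputs.

Our main step is an estimate for the oscillation of a dyadic piece of the
operator on balls much smaller than its scale. A Mellin transform in all but
one of the variables reduces it to linear kernels which are approximate
eigenfunctions of $y\cdot\nabla$. These are handled by a $TT^*$ argument
that is uniform in the eigenvalue and needs only $L^2$ control of the
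kernel.

The use of $TT^*$ with a gain in the separation of scales follows
\cite{CR,See}, and Tao \cite{Tao} exploited the dilation structure in a
related way. On the line, Cen \cite{Cen} uses a logarithmic Fourier
expansion, which is the closest precedent for our Mellin transform. We treat
maximal truncations by the Rademacher--Menshov argument of Krause and Lacey
\cite{KL} and Lai \cite{Lai}. The stopping time argument is modelled on
\cite{CCDO,LO}.

We write $M_pf(x)=\sup_{Q\ni x}\av f_{p,Q}$ and $M=M_1$. Balls $B(x,t)$ are
open, and a dyadic cube $Q$ has side length $2^{k(Q)}$. Implicit constants
depend only on $m$, $n$ and the exponents. Until
Section~\ref{sec:general}, all inputs are bounded and compactly supported.
Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse} and
Theorem~\ref{thm:main} in Section~\ref{sec:weak}.

\section{Orthogonality and interpolation lemmas}\label{sec:lemmas}

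Fix $\psi\in C_c^\infty(B(0,1))$ with integral one, and let
$\widetilde\psi=\operatorname{div}(y\psi)$, which has integral zero. For an
integer $s\ge0$, put $\psi^s=2^{sn/2}\psi(2^{s/2}\cdot)$, and define
$\widetilde\psi^s$ in the same way. We have the identity
\begin{equation}\label{eq:commute}
y\cdot\nabla(\psi^s*h)=\psi^s*(y\cdot\nabla h)+\widetilde\psi^s*h.
\end{equation}

In the next two lemmas, $\tau\in\R$ is arbitrary,
$D=y\cdot\nabla+i\tau$, and $a\in C_c^\infty(\R^n)$ is supported in the
closed unit ball and satisfies
\begin{equation}\label{eq:a}
\norm a_2+\norm{Da}_2\le1.
\end{equation}
We set $\alpha=a-\psi^s*a$ and $\alpha_k=2^{-kn}\alpha(2^{-k}\cdot)$. The
constants do not depend on $\tau$, $a$ or $s$.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
Let $B_\nu=B(u_\nu,2^{k_\nu-s})$, $k_\nu\in\Z$, be finitely many disjoint
balls, and let $h_\nu(y)=\alpha_{k_\nu}(u_\nu-y)$. If $|c_\nu|\le1$, then
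\[
\Bigl\|\sum_\nu c_\nu|B_\nu|h_\nu\Bigr\|_2^2\lesssim2^{-s/6}\sum_\nu|B_\nu|.
\]
\end{lemma}

\begin{proof}
Put $\beta=D\alpha$, $W=|\alpha|+|\beta|$ and
$d\mu=(|\widehat\alpha|^2+|\widehat\beta|^2)\,d\xi$, where
$\widehat h(\xi)=\int h(y)e^{-iy\cdot\xi}\,dy$. By \eqref{eq:commute},
\[
|\widehat\alpha(\xi)|+|\widehat\beta(\xi)|
\lesssim\min(1,2^{-s/2}|\xi|)\bigl(|\widehat a(\xi)|+|\widehat{Da}(\xi)|\bigr).
\]
Therefore
\begin{equation}\label{eq:mu}
\norm W_2\lesssim1,\qquad\mu(\R^n)\lesssim1,\qquad
\int\frac{d\mu(\xi)}{1+|\xi|}\lesssim2^{-s/2}.
\end{equation}

We claim that, for $0<\ell\le1$ and $|w|\le4$,
\begin{multline}\label{eq:inner}
\Bigl|\int\alpha(w+\ell y)\overline{\alpha(y)}\,dy\Bigr|\\
\lesssim\Bigl(\int_{|y|<3}W(w+\ell y)^2\,dy\Bigr)^{1/2}
\Bigl(\int\frac{d\mu(\xi)}{1+(w\cdot\xi)^2}\Bigr)^{1/2}.
\end{multline}
Take $\chi\in C_c^\infty(B(0,3))$ equal to one on $B(0,2)$, which contains
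the support of $\alpha$, and let $F(y)=\chi(y)\alpha(w+\ell y)$. The
integral on the left is the $L^2$ inner product $\langle F,\alpha\rangle$.
By the chain rule, $w\cdot\nabla F+\ell DF=F_1$, where
\[
F_1(y)=\ell\chi(y)\beta(w+\ell y)+\alpha(w+\ell y)\,(w+\ell y)\cdot\nabla\chi(y).
\]
Both $\norm F_2$ and $\norm{F_1}_2$ are controlled by the first factor on
the right of \eqref{eq:inner}. Define a Schwartz function $G$ by
$\widehat G=\widehat\alpha/(1+iw\cdot\xi)$. Then $\alpha=G+w\cdot\nabla G$,
and
\[
\widehat{DG}=(-\xi\cdot\nabla-n+i\tau)\widehat G
=\frac{\widehat\beta}{1+iw\cdot\xi}
+\frac{i(w\cdot\xi)\,\widehat\alpha}{(1+iw\cdot\xi)^2}.
\]
Hence $\norm G_2$ and $\norm{DG}_2$ are controlled by the second factor.
The formal adjoint of $D$ is $-D-n$, so
\[
\langle F,\alpha\rangle=\langle F-w\cdot\nabla F,G\rangle
=\langle F-F_1,G\rangle-\ell\langle F,(D+n)G\rangle.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:inner}.

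Next, let
\[
\Theta(x)=\sup_{|w-x|<2^{-s}}
\Bigl(\int\frac{d\mu(\xi)}{1+(w\cdot\xi)^2}\Bigr)^{1/2}.
\]
Outside the slab $|x\cdot\xi|\le2^{1-s}|\xi|$, the condition $|w-x|<2^{-s}$
implies $|w\cdot\xi|\ge|x\cdot\xi|/2$. It follows that
\[
\int_{B(0,5)}\sup_{|w-x|<2^{-s}}\frac{1}{1+(w\cdot\xi)^2}\,dx
\lesssim2^{-s}+\frac1{1+|\xi|}.
\]
By \eqref{eq:mu}, we obtain $\Theta\lesssim1$ and
$\int_{B(0,5)}\Theta^2\lesssim2^{-s/2}$. Also
$\norm{M_2W}_{L^{2,\infty}}\lesssim1$, and so
\begin{equation}\label{eq:theta}
\int_{B(0,5)}M_2W\cdot\Theta
\le\norm{M_2W}_{L^{3/2}(B(0,5))}\norm\Theta_{L^3(B(0,5))}\lesssim2^{-s/6}.
\end{equation}

After expanding the square, it suffices to show for each $\nu$ that
\begin{equation}\label{eq:row}
\sum_{\nu':\,k_{\nu'}\le k_\nu}|B_{\nu'}|\,|\langle h_\nu,h_{\nu'}\rangle|
\lesssim2^{-s/6}.
\end{equation}
This sum is invariant under translation and dilation, so assume $u_\nu=0$
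and $k_\nu=0$. Then $\langle h_\nu,h_{\nu'}\rangle$ is the integral in
\eqref{eq:inner} with $w=-u_{\nu'}$ and $\ell=2^{k_{\nu'}}$, and it vanishes
unless $|w|\le4$. In that case $-B_{\nu'}\subset B(0,5)$, and
\eqref{eq:inner} gives
$|\langle h_\nu,h_{\nu'}\rangle|\lesssim M_2W(x)\Theta(x)$ for all
$x\in-B_{\nu'}$. The balls are disjoint, so \eqref{eq:row} follows from
\eqref{eq:theta}.
\end{proof}

Maximal truncations will be linearized by a measurable function
$\kappa:\R^n\to\Z\cup\{-\infty\}$. We write
\[
g^{(k)}=g\one_{\{\kappa\le k\}}.
\]
The choice $\kappa\equiv-\infty$ corresponds to no truncation. All estimates
below are uniform in $\kappa$.

\begin{lemma}\label{lem:max}
The maximal function
\[
\GG g(x)=\sup_{k\in\Z}\ \sup_{u\in B(x,2^{k-s})}|\alpha_k*g^{(k)}(u)|
\]
satisfies $\GG g\lesssim M_2g$ and
$\norm{\GG g}_{L^{2,\infty}}\lesssim2^{-s/13}\norm g_2$.
\end{lemma}

\begin{proof}
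The first bound is the Cauchy--Schwarz inequality. For the second, let $Z$
be a compact subset of $\{\GG g>\lambda\}$. By the Vitali covering lemma,
there are finitely many disjoint balls $B_\nu=B(u_\nu,2^{k_\nu-s})$ with
\[
|Z|\lesssim V:=\sum_\nu|B_\nu|,\qquad
c_\nu\int h_\nu\,g^{(k_\nu)}>\lambda
\]
for suitable unimodular $c_\nu$. The ball $B(u_\nu,2^{k_\nu+1})$ contains
$B_\nu$ and the support of $h_\nu$. It lies in a cube $R_\nu$ of side
$2^{k_\nu+4}$ from one of the $3^n$ standard shifted dyadic grids. Passing
to a subfamily, we may assume that all the $R_\nu$ belong to the same grid.

Let $d_\nu$ be the number of distinct cubes among the $R_{\nu'}$ that
contain $R_\nu$. If $d_\nu>N$, then $\sum_{\nu'}\one_{R_{\nu'}}>N$ on
$B_\nu$. The balls with $d_\nu>N$ therefore have total measure at most
$N^{-1}\sum_\nu|R_\nu|\lesssim N^{-1}2^{sn}V$. Fix a power of two
$N\asymp2^{sn}$ for which this measure is at most $V/2$, and set
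\[
\Phi_d=\sum_{\nu:\,d_\nu=d}c_\nu|B_\nu|h_\nu,\qquad
\Phi^*=\max_{1\le J\le N}\Bigl|\sum_{d=1}^J\Phi_d\Bigr|.
\]
The cubes $R_\nu$ containing a given point $y$ are nested, and $d_\nu$
increases strictly as their size decreases. Among these cubes, the condition
$k_\nu\ge\kappa(y)$ is thus an upper bound on $d_\nu$. Consequently
\[
\frac{\lambda V}2\le
\Bigl|\int g\sum_{\nu:\,d_\nu\le N}c_\nu|B_\nu|h_\nu
\one_{\{\kappa\le k_\nu\}}\Bigr|\le\norm g_2\norm{\Phi^*}_2.
\]
Each set $\{1,\ldots,J\}$ is a disjoint union of dyadic blocks
$I\subset\{1,\ldots,N\}$ of different lengths. Applying
Lemma~\ref{lem:orth} to each block, we get
\[
\norm{\Phi^*}_2\le\sum_{1\le2^b\le N}
\Bigl(\sum_{|I|=2^b}\Bigl\|\sum_{d\in I}\Phi_d\Bigr\|_2^2\Bigr)^{1/2}
\lesssim(1+s)2^{-s/12}V^{1/2}.
\]
Hence $\lambda|Z|^{1/2}\lesssim2^{-s/13}\norm g_2$.
\end{proof}

We also need complex interpolation with weak type targets. The argument is
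classical (compare \cite{Sag}), and we include it in the form that we use.
Here $L^{\infty,\infty}=L^\infty$.

\begin{lemma}\label{lem:interp}
Let $U=\sup_\gamma|U_\gamma|$ be a countable supremum of multilinear maps
that take tuples $h=(h_j)$ of simple functions of bounded support to
measurable functions on $\R^n$. Suppose that
\[
\norm{U(h)}_{L^{q^\nu,\infty}}\le A_\nu\prod_j\norm{h_j}_{p_j^\nu},
\qquad\nu=0,1,
\]
where $1\le p_j^\nu\le\infty$ and $0<q^\nu\le\infty$. If $0<\theta<1$,
$1/p_j=(1-\theta)/p_j^0+\theta/p_j^1$ and $1/q=(1-\theta)/q^0+\theta/q^1$,
then
\[
\norm{U(h)}_{L^{q,\infty}}\lesssim A_0^{1-\theta}A_1^\theta\prod_j\norm{h_j}_{p_j}.
\]
\end{lemma}

\begin{proof}
Assume $\norm{h_j}_{p_j}=1$. Put
$h_j^z=|h_j|^{p_j((1-z)/p_j^0+z/p_j^1)}\operatorname{sgn}h_j$ if
$p_j<\infty$, and $h_j^z=h_j$ otherwise. Then
$\|h_j^{\nu+it}\|_{p_j^\nu}\le1$. For each $\gamma$ and $x$, the function
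$z\mapsto U_\gamma(h^z)(x)$ is entire and bounded on
$0\le\operatorname{Re}z\le1$. Let $0<\varepsilon<\min(1,q^0,q^1)$. By
subharmonicity of the logarithm of its modulus and by Jensen's inequality,
\[
U(h)\le\Bigl(\int U(h^{it})^\varepsilon\,d\mu_0(t)\Bigr)^{(1-\theta)/\varepsilon}
\Bigl(\int U(h^{1+it})^\varepsilon\,d\mu_1(t)\Bigr)^{\theta/\varepsilon},
\]
with probability measures $\mu_0,\mu_1$ that depend only on $\theta$. The
spaces $L^{q^\nu/\varepsilon,\infty}$ are normable. Minkowski's inequality
in these spaces and H\"older's inequality for weak spaces finish the proof.
\end{proof}

In our applications each $U_\gamma$ is given by absolutely convergent
integrals. Dominated convergence and Fatou's lemma then remove the
restriction to simple functions.

\section{Oscillation estimate}\label{sec:osc}

In this section $\Omega$ need not have mean zero unless this is stated. We
write $\rho=r'$.

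\subsection{Dyadic pieces}

Let $\phi_0$ be a smooth nonincreasing function that equals one on
$[0,1/(4m)]$ and zero on $[1/(2m),\infty)$. Put
$\phi(\vec y)=\phi_0(|\vec y|)-\phi_0(2|\vec y|)$, and let
\[
\Lambda\vec y=(-y_1,y_2-y_1,\ldots,y_m-y_1).
\]
This is a linear involution of norm at most $2m$. For $H=K\phi$ and for
$H=(K\phi)\circ\Lambda$, consider the operators
\begin{equation}\label{eq:U}
U_k(\vec f)(x)=\int H(\vec y)\prod_{j=1}^mf_j(x-2^ky_j)\,d\vec y,\qquad k\in\Z.
\end{equation}
We call them $T_k$ in the first case and $S_k$ in the second. They produce
continuous functions, and a change of variables shows that
\begin{equation}\label{eq:transpose}
\int T_k(f_1,f_2,\ldots,f_m)\,f_0=\int S_k(f_0,f_2,\ldots,f_m)\,f_1.
\end{equation}
In both cases $H$ is supported in the closed unit ball, so for
$1\le r\le\infty$,
\begin{equation}\label{eq:size}
|U_k(\vec f)(x)|\lesssim\norm\Omega_r
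\prod_{j=1}^m2^{-kn/\rho}\norm{f_j}_{L^\rho(B(x,2^k))}.
\end{equation}
Euler's identity gives
$\vec y\cdot\nabla(K\phi)=K(\vec y\cdot\nabla\phi-mn\phi)$, and
$\vec y\cdot\nabla$ commutes with linear changes of variables. Thus in both
cases
\begin{equation}\label{eq:euler}
\norm H_2+\norm{\vec y\cdot\nabla H}_2\lesssim\norm\Omega_2.
\end{equation}

Let $T^\sharp_\Omega(\vec f)=\sup_{k_1\le k_2}|\sum_{k=k_1}^{k_2}T_k(\vec f)|$.
Each of these sums is an average of truncations of $\LL_\Omega$, so
$T^\sharp_\Omega\le\LL_\Omega^*$. Conversely, a sharp truncation differs
from such a sum at a bounded number of scales. Let $T_k^{|\Omega|}$ and
$T_k^1$ denote $T_k$ with angular functions $|\Omega|$ and $1$. Let
$\Omega_1$ be $|\Omega|$ minus its mean, and write
$|\vec f|=(|f_1|,\ldots,|f_m|)$. Then
\begin{equation}\label{eq:compare}
\begin{aligned}
\LL_\Omega^*(\vec f)&\le T_\Omega^\sharp(\vec f)+C\sup_kT_k^{|\Omega|}(|\vec f|),\\
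\sup_kT_k^{|\Omega|}(|\vec f|)&\le T^\sharp_{\Omega_1}(|\vec f|)
+C\norm\Omega_1\sup_kT_k^1(|\vec f|).
\end{aligned}
\end{equation}

\subsection{Decay of the oscillation}

Write $\operatorname{osc}_BF=\sup_{u,v\in B}|F(u)-F(v)|$. For $U=T$ or $U=S$
and an integer $s\ge0$, define
\[
\OO^U_s(\vec g)(x)=\sup_{k\in\Z}\ \operatorname{osc}_{B(x,2^{k-s})}
U_k(g_1^{(k)},g_2,\ldots,g_m).
\]

\begin{proposition}\label{prop:osc}
For each $1<r<\infty$ there is $\delta>0$ such that
\[
\norm{\OO_s^U(\vec g)}_{L^{\rho/m,\infty}}
\lesssim2^{-\delta s}\norm\Omega_r\prod_{j=1}^m\norm{g_j}_\rho.
\]
\end{proposition}

\begin{proof}
By continuity, $\OO_s^U$ is a countable supremum of moduli of maps that are
linear in each of $\Omega,g_1,\ldots,g_m$. By \eqref{eq:size}, the estimate
holds without decay for $r=1$ and $r=\infty$. In view of
Lemma~\ref{lem:interp}, it is enough to consider $r=2$. By approximation and
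Fatou's lemma we may take $\Omega$ smooth, with $\norm\Omega_2=1$.

Let $\Pi_j$ be convolution with $\psi^s$ in the variable $y_j$. Put $H^1=H$
and $H^{j+1}=\Pi_jH^j$, so that
\begin{equation}\label{eq:telescope}
H=H^{m+1}+\sum_{j=1}^m(H^j-\Pi_jH^j).
\end{equation}
All these kernels are supported where $|y_l|\le2$ for every $l$. By
\eqref{eq:commute}, each $H^j$ satisfies \eqref{eq:euler}. Since
$\|\nabla H^{m+1}\|_2\lesssim2^{s/2}$, the Cauchy--Schwarz inequality shows
that the first term in \eqref{eq:telescope} contributes at most
$C2^{-s/2}\prod_lM_2g_l$ to $\OO_s^U(\vec g)$.

Fix $j$. Write $y=y_j$, and collect the other variables into $z\in\R^d$,
$d=(m-1)n$. For $\omega=(\tau,\zeta)\in\R\times\mathbb S^{d-1}$, with
counting measure on $\mathbb S^0$, consider the Mellin transform
\[
\mathcal Mh(\omega)=\frac1{\sqrt{2\pi}}\int_0^\infty h(t\zeta)\,t^{d/2-i\tau}\,\frac{dt}t.
\]
It is an isometry from $L^2(dz)$ to $L^2(d\omega)$, and it takes
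$z\cdot\nabla$ to multiplication by $i\tau-d/2$. Let
$a_\omega(y)=\mathcal M[H^j(y,\cdot)](\omega)$. This function is smooth, is
supported in $|y|\le1$, and satisfies
\[
(y\cdot\nabla+i\tau)a_\omega(y)
=\mathcal M[(\vec y\cdot\nabla H^j)(y,\cdot)](\omega)+\tfrac d2a_\omega(y).
\]
Hence $N_\omega=\norm{a_\omega}_2+\norm{(y\cdot\nabla+i\tau)a_\omega}_2$
obeys $\int N_\omega^2\,d\omega\le C_0$ for a constant $C_0$.

Let $\GG_\omega$ be the maximal operator of Lemma~\ref{lem:max} built from
$a_\omega$, with $\kappa\equiv-\infty$ if $j\ne1$. Put
\[
\Gamma(x)=\Bigl(\int\GG_\omega g_j(x)^2\,d\omega\Bigr)^{1/2}.
\]
In \eqref{eq:U}, replace $H$ by $H^j-\Pi_jH^j$ and integrate first in $y$.
Then apply the Cauchy--Schwarz inequality in $z$ and the isometry
$\mathcal M$. This shows that the $j$th summand in \eqref{eq:telescope}
contributes at most
\[
C\,\Gamma(x)\prod_{l\ne j}M_2g_l(x)
\]
to $\OO_s^U(\vec g)(x)$. By H\"older's inequality for weak spaces, it
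remains to prove
\begin{equation}\label{eq:Gamma}
\norm\Gamma_{L^{2,\infty}}\lesssim\eta^{1/2}\norm{g_j}_2,\qquad\eta=2^{-s/13}.
\end{equation}

Assume $\norm{g_j}_2=1$. Let $\lambda>0$ and
$E=\{M_2g_j\le\lambda\eta^{-1/2}\}$, so that
$|\R^n\setminus E|\lesssim\eta\lambda^{-2}$. By Lemma~\ref{lem:max}, the
sets $E_\omega=\{\GG_\omega g_j>\lambda N_\omega\}$ have measure
$O(\eta^2\lambda^{-2})$, and
$\GG_\omega g_j\lesssim\lambda\eta^{-1/2}N_\omega$ on $E$. Therefore
\[
\Gamma^2\le C_0\lambda^2+C\lambda^2\eta^{-1}\int N_\omega^2\one_{E_\omega}\,d\omega
\qquad\text{on }E.
\]
Chebyshev's inequality gives
$|E\cap\{\Gamma^2>2C_0\lambda^2\}|\lesssim\eta^{-1}\cdot\eta^2\lambda^{-2}$.
This proves \eqref{eq:Gamma}.
\end{proof}

\subsection{Sums of atoms}

For a dyadic cube $L$, let $L^s$ be the concentric cube of side
$3\cdot2^{k(L)+s}$. It contains $B(u,2^{k(L)+s})$ for every $u\in L$. Fix an
integer $c_n$ with $2^{c_n}>\sqrt n$.

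\begin{lemma}\label{lem:atoms}
Let $1<r<\infty$ and $s\ge0$. Let $\mathcal W$ be a family of disjoint
dyadic cubes of total measure at most one. For $L\in\mathcal W$, let $b_L$
be supported in $L$, with $\int b_L=0$ and $\norm{b_L}_1\le|L|$. Suppose that
\[
\norm{g_j}_\rho\le1,\qquad\av{g_j}_{\rho,L^s}\le1
\qquad(L\in\mathcal W,\ j=0,2,\ldots,m).
\]
Then, for some $\delta'>0$ depending only on $m$, $n$ and $r$,
\[
\sum_{L\in\mathcal W}\Bigl|\int T_{k(L)+s}(b_L,g_2,\ldots,g_m)\,g_0^{(k(L)+s)}\Bigr|
\lesssim2^{-\delta's}\norm\Omega_r.
\]
\end{lemma}

\begin{proof}
Assume $\norm\Omega_r=1$, and write $k=k(L)+s$. By \eqref{eq:transpose} and
the cancellation of $b_L$, the term belonging to $L$ is at most
\[
|L|\operatorname{osc}_LS_k(g_0^{(k)},g_2,\ldots,g_m).
\]
This oscillation is $O(1)$ by \eqref{eq:size}, which settles the case
$s<c_n$. For $s\ge c_n$ it is also at most $\inf_L\OO$, where
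$\OO=\OO^S_{s-c_n}(g_0,g_2,\ldots,g_m)$. By Proposition~\ref{prop:osc}, the
sum is bounded by a constant times
\[
\int_{\bigcup L}\min(1,\OO)\le2^{-\delta s/2}+|\{\OO>2^{-\delta s/2}\}|
\lesssim2^{-\delta s/2}+2^{-\delta s\rho/(2m)}.\qedhere
\]
\end{proof}

The atoms will come from the usual decomposition. Suppose that $Y$ is a
bounded open set and $Mf\le A$ outside $Y$. Write $Y$ as a disjoint union of
dyadic Whitney cubes $L$, so that
$\diam L\le\dist(L,\R^n\setminus Y)\le4\diam L$. Put
\begin{equation}\label{eq:CZ}
b_L=\Bigl(f-\frac1{|L|}\int_Lf\Bigr)\one_L,\qquad g=f-\sum_Lb_L.
\end{equation}
Then $\norm{b_L}_1\lesssim A|L|$, $\norm g_\infty\lesssim A$ and
$\norm g_1\le\norm f_1$.

\section{Sparse domination}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}. By permuting the kernel variables we
may assume $l\in\{0,1\}$, and we normalize $\norm\Omega_r=1$. Fix
$k_0\in\Z$. For a dyadic cube $Q$, let
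\[
T_Q^\sharp=\one_Q\max_{k_0\le k_1\le k(Q)}
\Bigl|\sum_{k=k_1}^{k(Q)}T_k(\vec f)\Bigr|,
\]
with $T_Q^\sharp=0$ if $k(Q)<k_0$. This function depends only on the
restrictions of the inputs to $3Q$. We shall find disjoint dyadic cubes
$P\subset Q$, with $\sum|P|\le|Q|/2$, such that
\begin{equation}\label{eq:recursion}
\int T_Q^\sharp|f_0|\le C|Q|\prod_{j=0}^m\av{f_j}_{\rho_j,3Q}
+\sum_P\int T_P^\sharp|f_0|,
\end{equation}
where $C$ does not depend on $k_0$. We may assume that $k(Q)=0\ge k_0$, that
all $f_j$ are supported in $3Q$, and that all the averages in
\eqref{eq:recursion} equal one.

\subsection{Stopping cubes}

Choose a constant $A$ so large that
\[
Y=\bigcup_{j=0}^m\{M_{\rho_j}f_j>A\}
\]
has measure at most $2^{-n-3}$. If $l=1$, decompose $f_1=g+\sum_Lb_L$ as in
\eqref{eq:CZ}. If $l=0$, put $g=f_1$, with no atoms. In either case
$\norm g_\rho\lesssim1$. Write $\vec g=(g,f_2,\ldots,f_m)$ and
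\[
Z=T_\Omega^\sharp(\vec g)+\sum_{s\ge0}\OO_s^T(\vec g)+M_\rho g\prod_{j=2}^mM_\rho f_j,
\]
where $\OO_s^T$ is taken without truncation. By Theorem~\ref{thm:park} and
Proposition~\ref{prop:osc}, $\norm Z_{L^{\rho/m,\infty}}\lesssim1$. Hence,
for a large constant $A'$, the set $E=Y\cup\{Z>A'\}$ has measure at most
$2^{-n-2}$.

Let the cubes $P$ be the maximal dyadic subcubes of $Q$ with
$|P\cap E|>2^{-n-1}|P|$. They are proper subcubes, their total measure is at
most $1/2$, and they cover almost all of $E\cap Q$. By maximality,
$|P\cap E|\le|P|/2$.

Splitting the sums at the scale $k(P)$ on each $P$, we find a measurable
$\kappa:Q\to\{k_0,\ldots,0\}$, with $\kappa>k(P)$ on $P$, such that
\[
T_Q^\sharp(x)\le\sum_PT_P^\sharp(x)+\Bigl|\sum_{k=\kappa(x)}^0T_k(\vec f)(x)\Bigr|,
\qquad x\in Q.
\]
For almost every $x\in Q$ there is a point $x'$ with
\begin{equation}\label{eq:near}
x'\notin E,\qquad|x-x'|\le\sqrt n\,2^{\kappa(x)-1}.
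\end{equation}
Indeed, take $x'\in P\setminus E$ if $x\in P$, and $x'=x$ otherwise.

\subsection{The good and the bad part}

Let $x$ and $x'$ be as in \eqref{eq:near}. For $k\ge\kappa(x)+c_n$ we have
\[
|T_k(\vec g)(x)-T_k(\vec g)(x')|\le\OO^T_{k-\kappa(x)-c_n}(\vec g)(x').
\]
For $\kappa(x)\le k<\kappa(x)+c_n$, the same difference is controlled by the
last term in $Z(x')$, by \eqref{eq:size}. Thus
\[
\Bigl|\sum_{k=\kappa(x)}^0T_k(\vec g)(x)\Bigr|\lesssim Z(x')\le A'.
\]
The integral of the left side against $|f_0|$ over $Q$ is $O(1)$. This
proves \eqref{eq:recursion} for $l=0$.

For $l=1$ we must also treat the atoms. Suppose that $k\ge\kappa(x)$ and
$T_k(b_L,f_2,\ldots,f_m)(x)\ne0$. Then $\dist(x,L)\le2^k$, and
\eqref{eq:near} gives
\[
\sqrt n\,2^{k(L)}\le\dist(L,\R^n\setminus Y)\le2^k+\sqrt n\,2^{k-1}.
\]
It follows that $k\ge k(L)$. So, for a suitable $g_0$ with
$|g_0|=|f_0|\one_Q$,
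\begin{multline*}
\int_Q|f_0(x)|\Bigl|\sum_{k=\kappa(x)}^0
T_k\Bigl(\sum_Lb_L,f_2,\ldots,f_m\Bigr)(x)\Bigr|\,dx\\
\le\sum_{s\ge0}\sum_L\Bigl|\int T_{k(L)+s}(b_L,f_2,\ldots,f_m)\,g_0^{(k(L)+s)}\Bigr|.
\end{multline*}
A fixed dilate of each $L^s$ meets the complement of $Y$. Hence the $L^\rho$
averages of $g_0,f_2,\ldots,f_m$ on $L^s$ are $O(1)$. By
Lemma~\ref{lem:atoms}, the right side is at most
$C\sum_s2^{-\delta's}\lesssim1$. This proves \eqref{eq:recursion}.

\subsection{Iteration}

Start from the dyadic cubes of side $2^{k_*}$ that meet the support of
$f_0$, and apply \eqref{eq:recursion} repeatedly. The process stops below
the scale $k_0$, and the cubes it produces form a sparse family. Every sum
$\sum_{k=k_1}^{k_2}T_k$ with $k_0\le k_1\le k_2\le k_*$ is a difference of
two sums ending at $k_*$. Letting $k_0\to-\infty$ and $k_*\to\infty$, we
obtain the sparse bound for $T^\sharp_\Omega$. It applies equally to
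$T^\sharp_{\Omega_1}$.

Finally, \eqref{eq:recursion} holds with the same cubes $P$ if $T_Q^\sharp$
is replaced by $\one_Q\max_{k_0\le k\le k(Q)}T_k^1(|\vec f|)$. Indeed, if
$x\notin E$, or if $x\in P$ and $k>k(P)$, then
$T_k^1(|\vec f|)(x)\lesssim\prod_{j\ge1}Mf_j(x')\le A^m$, with $x'$ chosen
as above. This gives the sparse bound for $\sup_kT_k^1(|\vec f|)$, and
\eqref{eq:compare} completes the proof of Theorem~\ref{thm:sparse}.
\hfill$\square$

\section{Weak type estimates}\label{sec:weak}

We normalize $\norm\Omega_X=1$. By dilation invariance, \eqref{eq:weak}
follows from the following statement: whenever $\norm{f_j}_{p_j}\le1$ and
$F$ is a bounded set of measure one, there is $F'\subset F$ with
\begin{equation}\label{eq:major}
|F'|\ge\frac12,\qquad\int_{F'}\LL_\Omega^*(\vec f)\lesssim1.
\end{equation}
To see this, apply the statement to a rescaled bounded subset of
$\{\LL_\Omega^*(\vec f)>\lambda\}$.

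\subsection{Kernels in $L^r$ and in $L^\infty$}

Let $1<r<\infty$. We first prove \eqref{eq:weak} in two cases:
\begin{enumerate}
\item[(i)] $p_j\ge\rho$ for all $j$;
\item[(ii)] $p_l=1$ for one index $l$, and $p_j\ge\rho$ for $j\ne l$.
\end{enumerate}
We apply Theorem~\ref{thm:sparse} with $l=0$ in case (i), and with the given
$l$ in case (ii). In both cases $p_j\ge\rho_j$ for $j\ge1$. Moreover, there
are an index $j_0\ge1$ and an exponent $\sigma$ with
$p_{j_0}<\sigma<\rho_0'$. In case (i), take any $j_0$ with
$p_{j_0}<\infty$. In case (ii), take $j_0=l$.

For a large constant $A$, the set
$F'=F\setminus\bigcup_{j\ge1}\{M_{\rho_j}f_j>A\}$ has measure at least
$1/2$. Take $f_0=\one_{F'}$. A cube $Q$ contributes to the sparse form only
if $3Q$ meets $F'$, and then $\av{f_j}_{\rho_j,3Q}\le A$ for all $j\ge1$.
Using the disjoint sets $E_Q$, we get
\begin{align*}
\int_{F'}\LL_\Omega^*(\vec f)
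&\lesssim\int M_{\rho_0}\one_{F'}\cdot\min(A,M_{\rho_{j_0}}f_{j_0})\\
&\le\norm{M_{\rho_0}\one_{F'}}_{\sigma'}
\bigl\|\min(A,M_{\rho_{j_0}}f_{j_0})\bigr\|_\sigma\lesssim1.
\end{align*}
The last step holds because $\sigma'>\rho_0$, and because the truncated
maximal function is bounded in $L^{p_{j_0},\infty}\cap L^\infty$. This is
\eqref{eq:major}.

Now let the exponents satisfy \eqref{eq:closed}. Put
\[
v_j=\min\Bigl(\frac1{p_j},\frac1\rho\Bigr),\qquad
\theta_j=r\Bigl(\frac1{p_j}-\frac1\rho\Bigr)_+,\qquad
\theta_0=1-\sum_{j=1}^m\theta_j\ge0.
\]
If $e_j$ are the coordinate vectors of $\R^m$, then
\[
\Bigl(\frac1{p_1},\ldots,\frac1{p_m}\Bigr)
=\theta_0v+\sum_{j=1}^m\theta_j\Bigl(v+\frac{e_j}r\Bigr).
\]
The vector $v$ is nonzero and corresponds to case (i). If $\theta_j>0$, then
$v_j=1/\rho$, and $v+e_j/r$ corresponds to case (ii). Repeated application
of Lemma~\ref{lem:interp} to the truncations with rational radii proves
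\eqref{eq:weak} in part (a).

If at most one $p_j$ equals one, choose $r<\infty$ so large that $r'\le p_j$
whenever $p_j>1$. Then \eqref{eq:closed} holds. Since $L^\infty\subset L^r$
on the sphere, this proves \eqref{eq:weak} in part (b).

\subsection{Kernels in $L\log L$}

If $q\ge1$ and every $p_j>1$, Theorem~\ref{thm:cen} applies. Up to a
permutation, the remaining case is $p_1=1$, $p_2=\cdots=p_m=\infty$.

Choose $A$ so that $Y=\{Mf_1>A\}$ has measure at most $1/2$, and put
$F'=F\setminus Y$. On $F'$ we have $\sup_kT_k^1(|\vec f|)\lesssim1$. Since
$\norm{\Omega_1}_{L\log L}\lesssim1$, by \eqref{eq:compare} it suffices to
prove $\int_{F'}T_\Omega^\sharp(\vec f)\lesssim1$. Decompose
$f_1=g+\sum_Lb_L$ as in \eqref{eq:CZ}. Theorem~\ref{thm:cen} gives
\[
\int_{F'}T_\Omega^\sharp(g,f_2,\ldots,f_m)
\le\norm{\LL_\Omega^*(g,f_2,\ldots,f_m)}_2\lesssim\norm g_2\lesssim1.
\]

If $x\notin Y$ and $T_k(b_L,f_2,\ldots,f_m)(x)\ne0$, then $k\ge k(L)$.
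Restrict to finitely many scales and linearize as in
Section~\ref{sec:sparse}. It remains to prove $\sum_{s\ge0}I_s\lesssim1$,
uniformly in $\kappa$ and in $|g_0|\le\one_{F'}$, where
\[
I_s=\sum_L\Bigl|\int T_{k(L)+s}(b_L,f_2,\ldots,f_m)\,g_0^{(k(L)+s)}\Bigr|.
\]
Let $\delta'$ be the exponent in Lemma~\ref{lem:atoms} for $r=2$, and put
$\varepsilon=\delta'/(2m)$. In $I_s$, split $\Omega$ at the height
$2^{\varepsilon s}$. By \eqref{eq:transpose} and \eqref{eq:size} with $r=1$,
the large part contributes at most
$C\int_{\{|\Omega|>2^{\varepsilon s}\}}|\Omega|$.

For the bounded part, we distinguish two kinds of cubes. Those with
$\av{g_0}_{1,L^s}\le2^{-2\varepsilon s}$ contribute $O(2^{-\varepsilon s})$
in total, by \eqref{eq:transpose} and \eqref{eq:size} with $r=\infty$. For
the other cubes,
\[
L^s\subset Y_s=\{Mg_0>2^{-2\varepsilon s}\},\qquad|Y_s|\lesssim2^{2\varepsilon s}.
\]
Their terms do not change if we replace $f_j$ by $f_j\one_{Y_s}$ for
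$j\ge2$. These functions are bounded by one and have $L^2$ norm
$O(2^{\varepsilon s})$. After normalization, Lemma~\ref{lem:atoms} bounds
the sum of these terms by $C2^{-\delta's}2^{m\varepsilon s}$. Altogether,
\[
\sum_{s\ge0}I_s\lesssim\sum_{s\ge0}
\Bigl(\int_{\{|\Omega|>2^{\varepsilon s}\}}|\Omega|
+2^{-\varepsilon s}+2^{-\delta's/2}\Bigr)
\lesssim1+\int|\Omega|\log(e+|\Omega|)\lesssim1.
\]
This proves \eqref{eq:weak} in part (c).

\subsection{General inputs}\label{sec:general}

By \eqref{eq:compare}, the positive operator
$\sup_kT_k^{|\Omega|}(|\vec f|)$ also satisfies \eqref{eq:weak}. By monotone
convergence it does so for arbitrary $f_j\in L^{p_j}$. For such inputs, all
the truncated integrals therefore converge absolutely at almost every point.
Cutting off the inputs in size and in space, and using dominated convergence
and Fatou's lemma, we obtain \eqref{eq:weak} in general.

\subsection{Necessity of the conditions}

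For part (b), this is \cite[Theorem~1.1]{Hon}. For part (a) we use a kernel
concentrated near a diagonal, as in \cite{GHS,GHHP,DS}.

Suppose that \eqref{eq:closed} fails. After relabelling, the positive terms
in that sum are those with $j\le J$, and necessarily $J\ge2$. We have
$\sum_{j\le J}1/p_j>J-(J-1)/r$, so there is $\gamma$ with
\[
0<\gamma<\frac{(J-1)n}r,\qquad Jn-\gamma<n\sum_{j\le J}\frac1{p_j}.
\]
Fix a unit vector $e\in\R^n$, and define
\[
\Omega(\theta)=\operatorname{sgn}(e\cdot\theta_1)
\Bigl(\sum_{j=2}^J|\theta_j-\theta_1|\Bigr)^{-\gamma}.
\]
Its singular set has codimension $(J-1)n$ in the sphere, so $\Omega\in L^r$.
It is odd, so it has mean zero.

Take a nonzero $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$. For
$0<t<1$, let $f_j=\varphi(\cdot/t)$ if $j\le J$, and $f_j=\varphi$ if $j>J$.
For $x\in B(3e,1)$, we have $K(\vec y)\gtrsim t^{-\gamma}$ wherever
$\prod_jf_j(x-y_j)\ne0$. Hence
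\[
\frac{\|\LL_\Omega(\vec f)\|_{L^{q,\infty}}}{\prod_j\norm{f_j}_{p_j}}
\gtrsim t^{\,Jn-\gamma-n\sum_{j\le J}1/p_j}\longrightarrow\infty
\qquad(t\to0).
\]

If $q<1$, then \eqref{eq:closed} fails for $r$ close to one. Since
$L^r\subset L\log L$, the same example serves for part (c). The proof of
Theorem~\ref{thm:main} is complete.
\hfill$\square$

\section{Notes}

The proof of Theorem~\ref{thm:sparse} also works for $m=1$. There is then no
variable $z$, one applies Lemma~\ref{lem:max} directly with $\tau=0$, and
Theorem~\ref{thm:park} is replaced by the maximal estimate of \cite{CZ}. The
result is a $(1,r')$ sparse bound for the maximal linear rough singular
integral with $\Omega\in L^r$. The corresponding bounds of Conde-Alonso,
Culiuc, Di Plinio and Ou \cite{CCDO} and of Wu \cite{Wu} assume
$\Omega\in L^{r,1}\log L$.

By the counterexample in \cite{Hon}, the constant in the estimate on
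$L^1\times L^{r'}$ must be unbounded as $r\to\infty$. We have not determined
its rate of growth, nor the optimal Orlicz substitute for $L^1\times L^1$
when $\Omega$ is bounded.

\end{document}
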